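\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Discrete Ricci Flows in Hyperbolic Background Geometry with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the discrete Ricci flows of Ge--Xu and Chow--Luo for all inversive distances greater than $-1$, and in particular for all intersection angles in $[0,\pi)$. We prove that the radii always have finite nonnegative limits. Neither a structure condition on the weight nor the existence of a zero curvature metric is assumed. This answers a question of Chow and Luo. We show that Thurston's inequalities force convergence to a zero curvature metric for every area element, and that some solutions degenerate when one inequality is strictly reversed. Under the usual structure condition, we determine the limit of the Chow--Luo flow and the set of collapsing circles. We further show that the bound $\pi/2$ in the theorem of Ge and Xu is sharp, and that Zhou's circle patterns with obtuse angles need not be unique.
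\end{abstract}

\section{Introduction}
Let $X$ be a closed connected oriented surface with a simplicial triangulation $T=\{V,E,F\}$ having $N$ vertices. A weight is a function $I:E\to(-1,+\infty)$, and a circle packing metric is a vector $r\in\R^N_{>0}$. In hyperbolic background geometry they define edge lengths by
$$\cosh l_{ij}=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j .$$
Set $\Phi_{ij}=\arccos\min\{I_{ij},1\}\in[0,\pi)$, which is the intersection angle of the two circles when $I_{ij}\le1$. The curvature $K_i$ is $2\pi$ minus the total angle at $i$.

We call the weight \emph{admissible} if $I\le 1$ and the three values of $\Phi$ on each face either have sum at most $\pi$, or satisfy $\Phi_{ij}+\Phi_{ik}<\pi+\Phi_{jk}$ for all orderings of the vertices. Zhou \cite[Lemma 2.4, Remark 2.5]{Z} showed that, among the weights $I\le1$, these are exactly the ones for which every $r$ satisfies the strict triangle inequalities. For $I\le1$, a strictly stronger requirement is the \emph{structure condition}
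\begin{equation}\label{S}
\gamma_i:=I_{jk}+I_{ij}I_{ik}\ge0\quad\text{at each vertex $i$ of each face $\{i,j,k\}$}.
\end{equation}
It holds whenever $0\le I\le 1$.

For $J\subset V$, let $F_J$ be the subcomplex spanned by $J$. Let $Lk(J)$ consist of the pairs $(e,v)$ that span a face, with $v\in J$ and neither end of $e$ in $J$. Put
$$\phi(J)=2\pi\chi(F_J)-\sum_{(e,v)\in Lk(J)}(\pi-\Phi(e)),\qquad\phi(\emptyset)=0.$$
For angles in $[0,\pi/2]$, Thurston \cite{T} proved that a zero curvature metric exists exactly when
\begin{equation}\label{Th}
\phi(J)<0\quad\text{for all nonempty }J\subset V.
\end{equation}

In the coordinates $u_i=\ln\tanh\frac{r_i}{2}$, consider the flow
\begin{equation}\label{flow}
\frac{du_i}{dt}=-\frac{K_i}{A_i(r)},
\end{equation}
where the $A_i$ are positive ``area elements''. The choice $A_i=1$ is the flow of Chow and Luo \cite{CL}, and $A_i=2\pi\sinh^2r_i$ is the flow of Ge and Xu \cite{GX}.

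\begin{proposition}\label{GX}
(\cite{GX}) For angles in $[0,\pi/2]$, the flow (\ref{flow}) converges in $\R^N_{>0}$ if and only if a zero curvature metric exists, and the convergence is then exponential.
\end{proposition}

Ge, Hua and Zhou \cite{GHZ} proved this for the Chow--Luo flow with angles in $[0,\pi)$ satisfying (\ref{S}). Ge--Jiang \cite{GJ}, Xu \cite{X} and Xu--Zheng \cite{XZ} obtained convergence theorems for inversive distances. These too require (\ref{S}), which makes the potential convex, and they assume that the target metric exists.

Less is known without these two hypotheses. For admissible weights, Zhou \cite{Z} proved existence under a condition of Thurston's type by degree theory, and asked what can be said about rigidity. Chow and Luo \cite[Section 7]{CL} asked whether $\lim r_i(t)$ always exists in $[0,+\infty]$ when Thurston's conditions fail; see also \cite{HLSZ}. Takatsu \cite{Ta} treated the case of angles in $[0,\pi/2]$ with $\phi\le0$.

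We remove both hypotheses. Our main result, Theorem \ref{main}, says that \emph{for every weight and every initial metric, the Ge--Xu flow and the Chow--Luo flow converge to a point of $\R^N_{\ge0}$.}

The sections are arranged as follows. Section \ref{s2} defines the flow and its potential for all weights. In Section \ref{s3}, we prove for every weight and area element that (\ref{Th}) implies convergence to a zero curvature metric, with a converse when $\max_{J\neq\emptyset}\phi(J)\ne0$. Section \ref{s4} proves the main result. In Section \ref{s5}, assuming (\ref{S}) and $I\le1$, we extend it to every area element, and show that the Chow--Luo flow collapses precisely the largest set maximizing $\phi$. Section \ref{s6} shows that Proposition \ref{GX} fails as soon as angles above $\pi/2$ are allowed, and that Zhou's patterns are not rigid in general.

\section{Definitions of the flow and its potential}\label{s2}
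Write $\ac(x)=\arccos\max\{-1,\min\{1,x\}\}$. The letters $c,C$ denote positive constants which may change from line to line.

\begin{definition}
For any weight and any $r\in\R^N_{>0}$, set
\begin{equation}\label{angle}
\theta_i^{jk}=\ac\frac{\cosh l_{ij}\cosh l_{ik}-\cosh l_{jk}}{\sinh l_{ij}\sinh l_{ik}},\qquad K_i=2\pi-\sum_{\{i,j,k\}\in F}\theta_i^{jk}.
\end{equation}
An area element is a collection of continuous functions $A_i:\R^N_{>0}\to(0,+\infty)$. A solution means any $C^1$ solution of (\ref{flow}) on a maximal interval $[0,t_*)$.
\end{definition}

A face violating the strict triangle inequalities gets the angles $\pi,0,0$. This is the extension by constants of \cite{BPS,L,GJ}. For admissible weights it is never used, while for other weights a zero curvature metric may contain such faces. Note that (\ref{angle}) defines $K_i$ continuously on $\{r\in\R^N_{\ge0}:r_i>0\}$.

\begin{lemma}\label{upper}
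Every solution $r(t)$ is bounded above. If it converges to a point of $\R^N_{>0}$, then $t_*=+\infty$ and the limit has zero curvature.
\end{lemma}
\begin{proof}
We argue as in \cite{GX}. The ratio $\cosh l_{ij}/(\cosh r_i\cosh r_j)$ lies between positive constants. So the fraction in (\ref{angle}) is at least $1-C/\cosh^2r_i$ for large $r_i$. Hence $K_i>0$ and $\dot r_i<0$ whenever $r_i$ exceeds a fixed number. If the limit is positive, then $t_*=+\infty$ by maximality. Both $u$ and $\dot u$ converge, so $\dot u\to0$.
\end{proof}

At the vertex $i$ of a face $\{i,j,k\}$, put $S_i=\sinh r_i$, $\kappa_i=\coth r_i$ and $P_j=S_i(\kappa_j+I_{ij}\kappa_i)$, and define $P_k$ likewise. Expanding gives $\sinh^2l_{ij}=S_j^2(P_j^2+1-I_{ij}^2)$ and
\begin{equation}\label{P}
\theta_i^{jk}=\ac\frac{P_jP_k-\gamma_i}{\sqrt{(P_j^2+1-I_{ij}^2)(P_k^2+1-I_{ik}^2)}}.
\end{equation}

The word \emph{definable} will refer to the structure $\R_{\rm an}^{\R}$ generated by the restricted analytic functions and the real powers $x^a$, $x>0$. It is o-minimal and polynomially bounded \cite{M}. We use the following standard facts \cite{DM}: definable choice; $C^2$ cell decomposition; finiteness of the set of critical values of a definable $C^1$ function; and the fact that a definable function of one variable is piecewise monotone and grows at most polynomially.

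\begin{lemma}\label{pot}
There is a $C^1$ function $\cF$ on $\R^N_{<0}$ with $\nabla_u\cF=K$. Moreover, $e^{\cF}$ is a definable function of $x=(e^{u_1},\dots,e^{u_N})\in(0,1)^N$.
\end{lemma}
\begin{proof}
Where a face is nondegenerate, differentiating (\ref{P}) gives the known formula (cf. \cite{CL,Z})
$$\frac{\partial\theta_i^{jk}}{\partial u_j}=\frac{S_i^2S_j^2S_k\left[(1-I_{ij}^2)\kappa_k+\gamma_i\kappa_j+\gamma_j\kappa_i\right]}{\sinh^3l_{ij}\,\sinh l_{ik}\,\sin\theta_i^{jk}}.$$
It is symmetric in $i,j$ by the sine law. Since $\cos\theta_i^{jk}$ is semialgebraic in $x$, the nondegenerate region has a boundary of measure zero. Outside its closure the angles are locally constant. On coordinate lines, each angle is continuous and consists of a bounded number of monotone $C^1$ pieces, so its pointwise derivatives are also its distributional derivatives. Thus the continuous form $\omega=\sum K_i\,du_i$ is closed as a distribution, and it has a $C^1$ primitive $\cF$.

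The graph of $x\mapsto K$ has a compact subanalytic closure $\Gamma$. By Hironaka's theorems \cite[Theorem 0.1, Corollary 4.9]{BM}, $\Gamma$ is the image of a compact analytic manifold $M$ under an analytic map. Moreover, an analytic function that vanishes identically on no component becomes locally a monomial times a unit after a further proper analytic surjection. Let $M^\circ$ be the open subset of $M$ lying over the graph. Discarding the components that miss $M^\circ$, we may thus assume that each point of $M$ has centered coordinates $z$ in which every $x_i$ is a monomial times a unit.

In these coordinates, $\omega=\sum K_i\,dx_i/x_i=\sum_m a_m(z)\,dz_m/z_m$ with $a_m$ analytic. Here $a_m(0)=0$ unless $z_m$ occurs in one of the monomials. This form is closed on $M^\circ$, hence wherever it is defined, by analytic continuation. If $a_m=\sum_\beta a_{m,\beta}z^\beta$, closedness reads $\beta_la_{m,\beta}=\beta_ma_{l,\beta}$. So for $\beta\neq0$ we have $a_{m,\beta}=\beta_mg_\beta$, with $|g_\beta|\le\max_m|a_{m,\beta}|$. A small coordinate box meets $M^\circ$ in finitely many components, and on each of them
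$$e^{\cF}=C\prod_m|z_m|^{a_m(0)}\exp\sum_{\beta\ne0}g_\beta z^\beta .$$
This function is definable, and finitely many boxes cover $M$.
\end{proof}

Along any solution, $\frac{d}{dt}\cF=-\sum K_i^2/A_i\le0$.

\section{Convergence of Ricci flow when Thurston's inequalities hold}\label{s3}
Two lemmas take the place of convexity. The first is an integrated form of Thurston's degeneration formula \cite[Proposition 4.1]{CL}.

\begin{lemma}\label{asym}
Fix $m>0$. For $u\in(-\infty,-m]^N$ put $J_s=\{i:u_i<-s\}$. Then, uniformly in $u$,
$$\cF(u)=-\int_0^\infty\phi(J_s)\,ds+O(1).$$
\end{lemma}
\begin{proof}
In this region $r_i$ is comparable to $e^{u_i}$. Suppose that $u\le-s$ on $J$ and $u\ge-s'$ off $J$, where $0\le s'\le s$, and let $\epsilon=e^{s'-s}$. We claim that
\begin{equation}\label{gap}
\sum_{i\in J}K_i=\phi(J)+O(\sqrt\epsilon).
\end{equation}
We may take $\epsilon$ small. If $i$ is the only vertex of a face in $J$, then $P_j=I_{ij}+O(\epsilon)$ and $P_k=I_{ik}+O(\epsilon)$. Since $\ac$ is $\frac12$-H\"older, (\ref{P}) gives $\theta_i^{jk}=\pi-\Phi_{jk}+O(\sqrt\epsilon)$.

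If $j,k\in J$, then $l_{jk}=O(\epsilon)$. The area of a hyperbolic triangle is less than each side length, so the angle sum of the face is $\pi+O(\epsilon)$. If in addition $i\notin J$, then $P_j,P_k\ge c/\epsilon$ and $\theta_i^{jk}=O(\epsilon)$.

Finally, let $n_q$ count the faces with exactly $q$ vertices in $J$. Then $F_J$ has $(n_2+3n_3)/2$ edges, so $2|J|-n_2-n_3=2\chi(F_J)$. This proves (\ref{gap}).

Now integrate $d\cF$ along the path $u^s_i=\max\{u_i,-s\}$:
$$\cF(u)=\cF(-m\one)-\int_m^\infty\sum_{i\in J_s}K_i(u^s)\,ds .$$
Apply (\ref{gap}) to $u^s$, with $s'$ the largest of $0,|u_1|,\dots,|u_N|$ not exceeding $s$. The errors have integral at most $C(N+1)$.
\end{proof}

\begin{lemma}\label{KL}
Suppose that $c\le A_i/r_i^\alpha\le C$ for all $i$ along a solution, where $\alpha>0$. Then $r(t)$ converges in $\R^N_{\ge0}$ as $t\to t_*$. In particular, a solution staying in a compact subset of $\R^N_{>0}$ converges to a zero curvature metric.
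\end{lemma}
\begin{proof}
We use {\L}ojasiewicz's argument with Kurdyka's inequality \cite[Theorem 1]{K}. The inequality says that for a positive definable $C^1$ function $f$ on a bounded open set, there is a positive increasing $C^1$ function $\Psi$ with $|\nabla(\Psi\circ f)|\ge c$ wherever $f$ is small enough.

Take the coordinates $y_i=e^{\alpha u_i/2}\in(0,1)$, and let $f=e^{\cF}-\lim_{t\to t_*}e^{\cF(u(t))}$. If $f$ vanishes at some time, the solution is constant from then on. Otherwise it stays in $\{f>0\}$. The flow reads
$$\dot y_i=-b_i\,\partial f/\partial y_i,\qquad b_i=\frac{\alpha^2y_i^2}{4A_ie^{\cF}}.$$
By Lemma \ref{upper} the ratios $b_i/b_j$ are bounded, so $-\dot f\ge c|\nabla f||\dot y|$. Near $t_*$ we get $|\dot y|\le-C\frac d{dt}\Psi(f)$. Hence $y(t)$ has finite length. The last assertion follows from Lemma \ref{upper}.
\end{proof}

\begin{theorem}\label{crit}
Let the weight and the area element be arbitrary.
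\begin{enumerate}
\item[(a)] If (\ref{Th}) holds, every solution exists for all time and converges to a zero curvature metric in $\R^N_{>0}$.
\item[(b)] If $\phi(J)>0$ for some $J$, then $\inf_{t,i}r_i(t)=0$ for all solutions starting in some nonempty open set.
\item[(c)] For almost every admissible weight, every solution converging in $\R^N_{>0}$ does so exponentially fast.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Lemmas \ref{upper} and \ref{asym}, we have $\cF(u(0))\ge\cF(u(t))\ge c\|u(t)\|_\infty-C$. So the solution stays in a compact subset of $\R^N_{>0}$, and Lemma \ref{KL} applies.

(b) Let $\one_J$ be the indicator vector of $J$. Lemma \ref{asym} gives $\cF(-\one-s\one_J)\to-\infty$ as $s\to+\infty$. By Lemma \ref{pot}, $\cF$ has finitely many critical values. So the open set on which $\cF$ is below all of them is nonempty. A solution starting there cannot converge to a zero curvature metric. By Lemmas \ref{upper} and \ref{KL}, its radii have infimum $0$.

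(c) The admissible $\Phi$ form a polyhedral set, so it suffices to consider its interior. There $\partial l_{ij}/\partial\Phi_{ij}\ne0$, so $(r,\Phi)\mapsto l$ is a submersion. The map $l\mapsto K$ is also a submersion, because the Jacobian $\partial K/\partial w$ of the vertex scaling $\sinh\frac{l_{ij}}2\mapsto e^{w_i+w_j}\sinh\frac{l_{ij}}2$ is positive definite \cite[Section 6]{BPS}. By Sard's theorem (compare \cite[Theorem 1.8]{Z}), for almost every $\Phi$ all critical points $u^*$ of $\cF$ are nondegenerate.

Near such a point, $f=\cF-\cF(u^*)$ satisfies $|K|^2\ge c|f|$. Along a solution tending to $u^*$, we therefore have $\dot f\le-cf$ and $|\dot u|\le-C\frac d{dt}\sqrt f$ for large $t$. These give the exponential rate.
\end{proof}

\section{Convergence without any condition on the weight}\label{s4}
Lemma \ref{KL} does not cover the Chow--Luo flow, for which $\alpha=0$. Its trajectories may have infinite length in $u$. The gradient conjecture at infinity (see \cite{DJK}) concerns the direction $u/|u|$, which gives no information on the coordinates that remain bounded.

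We shall remove the directions of escape one at a time. The passage to successively finer scales is inspired by the proofs of Thom's gradient conjecture in \cite{KMP,KP}, and by the iterated logarithms found for certain convex potentials in \cite{HKKP}. For the induction, we need to work with sets more general than graphs of functions.

\begin{definition}
A set $\Lambda\subset\R^n\times S^{n-1}$ is \emph{tame} if its image under $(p,\nu)\mapsto(e^{p_1},\dots,e^{p_n},\nu)$ is definable. It is \emph{isotropic} if $\nu\cdot p'=0$ along every definable $C^1$ arc $(p,\nu):[0,1]\to\Lambda$.
\end{definition}

Real powers are definable, so tameness does not depend on the orthonormal basis. For bounded sets it is the same as definability.

\begin{lemma}\label{cone}
Let $\Lambda$ be tame and isotropic.
\begin{enumerate}
\item[(a)] For each unit vector $a$, there are $\eta\in(0,\frac12)$ and a tame isotropic set $\Lambda_a\subset a^\perp\times(S^{n-1}\cap a^\perp)$ with the following property. If $(\tau a+q,\nu)\in\Lambda$, where $q\perp a$, $|q|\le\eta\tau$ and $\tau$ is large, then
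$$|a\cdot\nu|\le\dist((q,\nu),\Lambda_a)\le e^{-\eta\tau}.$$
\item[(b)] The function $p\cdot\nu$ is bounded on $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\Lambda^\tau=\{(p-\tau a,\nu):(p,\nu)\in\Lambda\}$. In exponential coordinates this is a definable family with parameter $s=e^{-\tau}$. Hence $\min\{1,\dist(z,\Lambda^\tau)\}$ has a limit as $\tau\to+\infty$, for each $z$. The set $\Lambda^\infty$ on which this limit vanishes is closed, tame and invariant under translations along $a$.

We check that $\Lambda^\infty$ is isotropic. Let $\zeta(\sigma)$ be a definable $C^1$ arc in it. For small $s$, choose $\zeta_s(\sigma)\in\Lambda^\tau$, definably in $(\sigma,s)$, with $\zeta_s(\sigma)\to\zeta(\sigma)$ as $s\to0$. By cell decomposition, all but finitely many $\sigma$ lie in an open interval $U$ such that, on some box $U\times(0,s_0)$, each coordinate of $\zeta_s(\sigma)$ is $C^2$ and is convex or concave in $\sigma$. For such functions, pointwise convergence to a $C^1$ limit implies $\zeta_s'\to\zeta'$. So $\nu\cdot p'=0$ passes to the limit.

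Translation invariance now gives $a\cdot\nu=0$ on $\Lambda^\infty$. Let $\Lambda_a$ be the part of $\Lambda^\infty$ with $p\perp a$.

For $m\ge1$, compactness gives a $\tau_0\ge0$ such that, for all $\tau\ge\tau_0$, every point of $\Lambda^\tau$ with $\|p\|_\infty\le m$ is within $e^{-m}$ of $\Lambda^\infty$. Let $\tau(m)$ be the infimum of these $\tau_0$. Then $e^{\tau(m)}$ is a definable function of $e^m$. By polynomial boundedness, $\tau(m)<m/\eta$ for some $\eta\in(0,\frac12)$ and all large $m$. Taking $m=\eta\tau$ proves (a).

(b) We use induction on $n$, the case $n=0$ being empty. In the situation of (a), let $(q^*,\nu^*)\in\Lambda_a$ be nearest to $(q,\nu)$. Then $|p\cdot\nu|\le|q^*\cdot\nu^*|+C\tau e^{-\eta\tau}$, which is bounded. Finitely many of these cones cover the complement of a ball.
\end{proof}

\begin{proposition}\label{gen}
Let $\Lambda$ be tame and isotropic, let $\xi\in\R^n$, and let $\delta>0$. Suppose that a $C^1$ curve $p(t)$ and a continuous unit vector $\nu(t)$ satisfy, for all large $t$,
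\begin{equation}\label{ode}
\dot p=\xi-(\xi\cdot\nu)\nu,\qquad\dist((p,\nu),\Lambda)=O(e^{-\delta t}).
\end{equation}
Then $\ell(p(t))$ has a limit in $[-\infty,+\infty]$ for every linear function $\ell$.
\end{proposition}
\begin{proof}
We use induction on $n$. If $n=1$ or $\xi=0$, then $\dot p=0$. Otherwise, rescale time so that $|\xi|=1$, and put $h=\xi\cdot p$. Then $|\dot p|\le1$ and $\dot h=|\dot p|^2$. By Lemma \ref{cone}(b), $p\cdot\dot p=h+O(1)$.

\medskip\noindent\emph{Step 1. The limit $v=\lim p(t)/t$ exists, and $h$ is bounded if $v=0$.}
For $b\ge0$, put $s=t+b$ and $Q_b=h/s-|p|^2/(2s^2)$. Then
\begin{equation}\label{Q}
\dot Q_b=\frac1s\Big|\dot p-\frac ps\Big|^2+\frac{p\cdot\dot p-h}{s^2},
\end{equation}
and the last term is $O(s^{-2})$ uniformly in $b$. As $Q_0$ is bounded, it converges, and $z=p/t$ satisfies $\int^\infty t|\dot z|^2dt<\infty$. By the Cauchy--Schwarz inequality, $\int_t^{2t}|\dot z|\to0$. So if $z(t_m)\to v'$ with $t_m\to\infty$, then $z\to v'$ uniformly on $[t_m,2t_m]$. In particular, the average of $\dot p$ over these intervals tends to $v'$.

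Let $v\neq0$ be a limit point of $z$, and put $a=v/|v|$. If the limit point $v'$ is close enough to $v$, then Lemma \ref{cone}(a) gives $a\cdot\nu\to0$ uniformly on those intervals. Averaging (\ref{ode}) yields $v\cdot v'=v\cdot\xi$. The case $v'=v$ shows that $v\cdot\xi=|v|^2$ and $Q_0(\infty)=|v|^2/2$. Hence all nonzero limit points have the same norm. For $v'$ near $v$ we now have $|v'|=|v|$ and $v\cdot v'=|v|^2$, so $v'=v$. Thus nonzero limit points are isolated. The limit set of the bounded curve $z$ is connected, so it is a single point $v$.

If $v=0$, then $Q_b(\infty)=0$, and (\ref{Q}) gives $Q_b(t)\le C/s$. That is, $h(t)\le C+|p(t)|^2/(2(t+b))$. Letting $b\to\infty$, we get $h(t)\le C$.

\medskip\noindent\emph{Step 2. The case $v\ne0$.}
If $\ell(v)\ne0$, then $\ell(p)\to\pm\infty$. Suppose $\ell(v)=0$, and put $a=v/|v|$. Let $q,\xi'$ be the projections of $p,\xi$ to $a^\perp$, and let $\nu'$ be the normalized projection of $\nu$. By Lemma \ref{cone}(a), for some $\delta'>0$,
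$$\dot q=\xi'-(\xi'\cdot\nu')\nu'+O(e^{-\delta't}),\qquad\dist((q,\nu'),\Lambda_a)=O(e^{-\delta't}).$$
Add to $q(t)$ the integral of the first error over $[t,\infty)$. This changes $q$ by $O(e^{-\delta't})$ and gives a solution of (\ref{ode}) in dimension $n-1$. Hence $\ell(p)=\ell(q)$ has a limit.

\medskip\noindent\emph{Step 3. The case $v=0$.}
Take $\xi$ as the last basis vector, and write $p=(y,h)$ and $\nu=(\nu_y,\nu_h)$. By Step 1, $h$ increases to a finite limit $h_\infty$, so only linear functions of $y$ need be considered. With $w=h_\infty-h$ we have
$$\dot y=-\nu_h\nu_y,\qquad\dot w=-|\nu_y|^2.$$
If $w$ vanishes at some time, then $p$ is constant afterwards. So assume $0<w<\frac12$. On the region $0<w<1$, change variables by
$$\tilde p=(y,-\ln w),\qquad\tilde\nu=(\nu_y,w\nu_h)/D,\qquad D=\sqrt{|\nu_y|^2+w^2\nu_h^2}\ \ge w.$$
The image $\tilde\Lambda$ of this part of $\Lambda$ is tame. It is isotropic, since $\tilde\nu\cdot d\tilde p=\nu\cdot dp/D$. Along our curve,
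$$\frac{d\tilde p}{dt}=\frac{D^2}{w}\big(\xi-(\xi\cdot\tilde\nu)\tilde\nu\big).$$
The change of variables has derivative $O(1/w)$. Therefore
\begin{equation}\label{near}
\dist((\tilde p,\tilde\nu),\tilde\Lambda)=O(e^{-\delta t/2})\quad\text{at large times with }w\ge e^{-\delta t/2}.
\end{equation}

Suppose first that $w\ge e^{-\delta t/2}$ for all large $t$. The new time
$$\tilde t=\int\frac{D^2}{w}\,dt=-\ln w+\int w\nu_h^2\,dt$$
tends to infinity and is $O(t)$. So $(\tilde p,\tilde\nu)$ satisfies (\ref{ode}) for $\tilde\Lambda$ in the time $\tilde t$, with another $\delta$. Its height $-\ln w$ is unbounded, so by Step 1 its limiting velocity is nonzero. By Step 2, every linear function of $\tilde p$ has a limit, as required.

Suppose now that $w<e^{-\delta t/2}$ at arbitrarily large times. Put $W=w+e^{-\delta t/2}$, so that $-\dot W=|\nu_y|^2+\frac\delta2e^{-\delta t/2}$. Let $\eta$ be given by Lemma \ref{cone}(a) for $\tilde\Lambda$ and $a=\xi$. We claim that, for large $t$,
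\begin{equation}\label{boot}
|y|\le\tfrac\eta2\ln(1/W)\quad\Longrightarrow\quad(-\dot W)^{1/2}\ge cW^{1-\eta}.
\end{equation}
If $w\le e^{-\delta t/2}$, this follows from $-\dot W\ge\delta W/4$. Otherwise $W\le2w$, and (\ref{near}) and Lemma \ref{cone}(a) give $w|\nu_h|/D\le Cw^\eta$. Since $D\le|\nu_y|+w|\nu_h|$ and $|\nu|=1$, we get $|\nu_y|\ge cw^{1-\eta}$. This proves the claim.

While the hypothesis of (\ref{boot}) holds, we thus have
$$|\dot y|\le(-\dot W)^{1/2}\le-C\frac d{dt}W^\eta.$$
Since $y=o(t)$, at a sufficiently large time with $w<e^{-\delta t/2}$ we have $|y|+CW^\eta<\frac\eta2\ln(1/W)$. As long as this inequality holds, its left side does not increase and its right side increases. So it holds forever, and $y$ has finite length.
\end{proof}

\begin{theorem}\label{main}
Let $I:E\to(-1,+\infty)$ be any weight. Suppose that either
\begin{enumerate}
\item[(a)] for some $\alpha>0$, the ratios $A_i/r_i^\alpha$ lie between positive constants on each bounded subset of $\R^N_{>0}$, as for the Ge--Xu flow; or
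\item[(b)] $A_i=1$ for all $i$.
\end{enumerate}
Then every solution converges to some $r^\infty\in\R^N_{\ge0}$ as $t\to t_*$. In case (b), $t_*=+\infty$, and $K_i(r^\infty)=0$ whenever $r_i^\infty>0$.
\end{theorem}
\begin{proof}
Case (a) follows from Lemmas \ref{upper} and \ref{KL}. In case (b), $K$ is bounded, so $t_*=+\infty$ by Lemma \ref{upper}. Let $\Lambda$ consist of the pairs
$$p=(u,-\cF(u)),\qquad\nu=\frac{(K,1)}{\sqrt{1+|K|^2}},\qquad u\in\R^N_{<0}.$$
By Lemma \ref{pot} it is tame and isotropic. If $\xi$ is the last basis vector, then along the flow
$$\dot p=(-K,|K|^2)=(1+|K|^2)\big(\xi-(\xi\cdot\nu)\nu\big).$$
After a change of time, Proposition \ref{gen} shows that each $u_i(t)$ has a limit. It lies in $[-\infty,0)$ by Lemma \ref{upper}. If it is finite, then $\dot u_i\to-K_i(r^\infty)$, which must therefore vanish.
\end{proof}

\begin{remark}
The question of Chow and Luo has a positive answer in Euclidean background geometry as well. There $u_i=\ln r_i$, the angles lie in $[0,\pi/2]$, and the potential of \cite{CL} satisfies $\cF(u+s\one)=\cF(u)+2\pi\chi(X)s$. The proof of Lemma \ref{pot} shows that $e^\cF$ is definable for $r\in(0,1)^N$, hence for all $r$. The same is true after subtracting a linear function of $u$ from $\cF$. By Proposition \ref{gen}, every $r_i(t)$ has a limit in $[0,+\infty]$, for both the normalized and the unnormalized flow.
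\end{remark}

\section{General ``area element'' under the structure condition}\label{s5}
Throughout this section, $I\le1$ and (\ref{S}) holds. No assumption is made on $\phi$. By \cite[Lemma 4.1]{Z}, the matrix $L=\partial K/\partial u$ is symmetric, $L_{ij}\le0$ for $i\ne j$, and the area of a face has positive derivative in each of its three radii. By the Gauss--Bonnet formula,
$$D_i:=\sum_jL_{ij}=\frac{\partial\,\mathrm{Area}(X)}{\partial u_i}>0.$$
In particular,
\begin{equation}\label{shrink}
\frac d{ds}K_i(u-s\one_J)\le-D_i\quad\text{for }i\in J.
\end{equation}
We need a bound on $D_i$ that survives the collapse of neighboring circles.

\begin{lemma}\label{D}
For $0<a<M$, there is $c>0$ such that $D_i\ge c$ whenever $r_i\ge a$, all radii are at most $M$, and $K_i\le\pi$.
\end{lemma}
\begin{proof}
Some face has $\theta_i^{jk}\ge\pi/d$, where $d$ is the degree of $i$. The triples $(r_i,r_j,r_k)\in[a,M]\times[0,M]^2$ with this property form a compact set. If $r_k=0$ at a point of this set, then $r_j>0$ and $\Phi_{ij}>0$, since otherwise $\theta_i^{jk}=0$. The triangle then has sides $r_i,r_j$ enclosing the angle $\pi-\Phi_{ij}$. It is nondegenerate, and
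$$\cot\frac{\mathrm{Area}}2=\frac{\coth\frac{r_i}2\coth\frac{r_j}2+\cos\Phi_{ij}}{\sin\Phi_{ij}}.$$
The case $r_j=0$ is symmetric. So the $u_i$-derivative of the area of the face is continuous and positive on the whole compact set.
\end{proof}

\begin{theorem}\label{any}
For every area element, every solution converges in $\R^N_{\ge0}$ as $t\to t_*$.
\end{theorem}
\begin{proof}
Let $\sigma_i$ be the sign of $K_i$, so that $\dot u_j=-\sigma_j|\dot u_j|$. For almost every $t$,
$$\frac d{dt}\sum_i|K_i|=-\sum_j|\dot u_j|\sum_i\sigma_i\sigma_jL_{ij}\le-\sum_jD_j|\dot u_j|.$$
Thus $\int_0^{t_*}D_i|\dot u_i|\,dt<\infty$. While $r_i$ increases we have $K_i<0$. So by Lemma \ref{D}, each upward crossing of a fixed interval $[a,b]\subset(0,\infty)$ by $r_i$ contributes a definite amount to this integral. There are therefore finitely many such crossings, and the bounded function $r_i(t)$ converges.
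\end{proof}

Call $\rho\in\R^N_{\ge0}$ a \emph{weak zero curvature metric} if $K_i(\rho)=0$ whenever $\rho_i>0$. For angles in $[0,\pi/2]$ with $\phi\le0$ and $\chi(X)<0$, the limit below was described by Takatsu \cite{Ta}.

\begin{theorem}\label{limit}
The limit $r^\infty$ of the Chow--Luo flow is the componentwise largest weak zero curvature metric. In particular, it is independent of the initial metric. The set $Z=\{i:r_i^\infty=0\}$ maximizes $\phi$ among all subsets of $V$, and it contains every other maximizer.
\end{theorem}
\begin{proof}
By Theorem \ref{main}, $r^\infty$ is a weak zero curvature metric. Let $\rho\ne0$ be another, with coordinates $\bar u\in[-\infty,0)^N$. Apply (\ref{shrink}) and Lemma \ref{D} to positive metrics approaching $\rho$. This gives $K_i(\bar u-m\one)<0$ for $m>0$ and $\rho_i>0$.

Let $m(u)=\max\{\bar u_i-u_i:\rho_i>0\}$. If $m=m(u)>0$ is attained at $i$, then $u\ge\bar u-m\one$, with equality at $i$. Hence
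\begin{equation}\label{comp}
K_i(u)\le K_i(\bar u-m\one)<0.
\end{equation}
So $m(u(t))$ decreases while it is positive, and $r_i^\infty>0$ whenever $\rho_i>0$. If $m$ were positive at $r^\infty$, then (\ref{comp}) would contradict $K_i(r^\infty)=0$. Therefore $r^\infty\ge\rho$.

Next let $J\subset V$. By (\ref{gap}), $\sum_{i\in J}K_i(u-s\one_J)\to\phi(J)$ as $s\to\infty$. Integrating (\ref{shrink}) gives, for large $t$,
$$\sum_{i\in J}K_i(u(t))\ge\phi(J)+c_J,\qquad c_J\ge0.$$
If some $i\in J$ is outside $Z$, then $r_i(t)$ is bounded below and $K_i\to0$, so Lemma \ref{D} allows us to take $c_J>0$. Also $\sum_{i\in Z}K_i(u(t))\to\phi(Z)$, by (\ref{gap}). All $u_i$ are negative, and they are bounded off $Z$. Integrating the flow, we obtain
$$\phi(J)+c_J\le\liminf_{t\to\infty}\frac1t\sum_{i\in J}|u_i(t)|\le\lim_{t\to\infty}\frac1t\sum_{i\in Z}|u_i(t)|=\phi(Z).$$
This proves both assertions about $Z$.
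\end{proof}

\section{Counterexamples with obtuse angles}\label{s6}
Both examples start from a closed oriented hyperbolic surface tiled by equilateral triangles, forty at each vertex. By residual finiteness of triangle groups, we can take its injectivity radius as large as we like. We subdivide it geodesically and draw a circle about each vertex. The inversive distances of these circles then define a weight for which their radii have zero curvature.

\begin{theorem}\label{ex1}
For every $\epsilon>0$, there is an admissible weight with $\Phi<\pi/2+\epsilon$ that has a zero curvature metric, although for every area element some solutions do not converge in $\R^N_{>0}$.
\end{theorem}
\begin{proof}
Let $\rho$ be the circumradius of the tiles. Subdivide one tile at its center $v$. For small $s>0$, give $v$ the radius $s$ and all other vertices the radius $\rho+s^2$. The old edges have a common angle $\Phi_0>\pi/3$, which tends to $\pi/3$ as $s\to0$. On the three new edges,
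$$I=\frac{\cosh\rho-\cosh(\rho+s^2)\cosh s}{\sinh(\rho+s^2)\sinh s}=O(s).$$
So the weight is admissible, and $\Phi<\pi/2+\epsilon$ for small $s$. Since $\phi(\{v\})=3\Phi_0-\pi>0$, Theorem \ref{crit}(b) applies.
\end{proof}

\begin{theorem}\label{ex2}
There is an admissible weight satisfying (\ref{Th}) with two different zero curvature metrics. In particular, the limit in Theorem \ref{crit}(a) can depend on the initial metric.
\end{theorem}
\begin{proof}
\emph{The two patterns.} Take adjacent tiles $v_0kk'$ and $v_5kk'$. Place them in the Poincar\'e disk with the midpoint of $kk'$ at $0$, and with $v_0<0<v_5$ on the real axis. Fix a small $\epsilon>0$. Give all vertices except $v_0,v_5$ one common radius, chosen so that the circles about $k,k'$ pass through $\pm\epsilon$.

Consider the circles with diameters $[\epsilon\alpha,\epsilon\beta]$ on the real axis given by the following table, where $\lambda=(\alpha\beta-1)/(\beta-\alpha)$.
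$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
&C_0&C_1&C_2&C_3&C_3'&C_4&C_5\\\hline
\alpha&-\infty&-\frac1{10}&\frac35&\frac23&\frac7{10}&\frac34&\frac45\\
\beta&-\frac1{20}&\frac52&\frac{13}5&\frac{22}5&\frac72&8&+\infty\\
\lambda&\frac1{20}&-\frac{25}{52}&\frac7{25}&\frac{29}{56}&\frac{29}{56}&\frac{20}{29}&\frac45
\end{array}$$
The circles $C_0,C_5$ have hyperbolic centers $v_0,v_5$ and the indicated finite endpoints. Their other entries are limits as $\epsilon\to0$.

Let $v_m$ be the hyperbolic center of $C_m$. Both endpoints increase with $m$, so $v_0<v_1<\dots<v_5$. Replace the two tiles by the ten triangles $v_mv_{m+1}k$ and $v_mv_{m+1}k'$. The same construction works with $C_3'$ in place of $C_3$.

Inversive distances may be computed in the Euclidean metric. Let $R$ be the Euclidean radius of the circle about $k$, which has a positive limit as $\epsilon\to0$. Then
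$$I_{v_mk}=I_{v_mk'}=\frac{\epsilon\lambda_m}R,\qquad1+I_{v_mv_{m+1}}=\frac{2(\alpha_{m+1}-\alpha_m)(\beta_{m+1}-\beta_m)}{(\beta_m-\alpha_m)(\beta_{m+1}-\alpha_{m+1})}.$$
Both $C_3$ and $C_3'$ give $\lambda_3=\frac{29}{56}$, $1+I_{v_2v_3}=\frac9{280}$ and $1+I_{v_3v_4}=\frac9{406}$. So the two patterns have the same weight. Their radii at $v_3$ differ for small $\epsilon$.

\emph{Admissibility.} On the old faces $0<I<1$. Indeed, neighboring circles of the common radius overlap slightly, and the old edges at $v_0,v_5$ have weights $\epsilon\lambda_0/R$ and $\epsilon\lambda_5/R$. On a new face, the three values of $\Phi$ tend to $\frac\pi2,\frac\pi2,\psi$ with $0<\psi<\pi$. So the weight is admissible.

\emph{Thurston's inequalities.} Since $K=0$, we have
$$-\phi(J)=\sum_\Delta\Big(g_\Delta-\sum_{i\in J\cap\Delta}\theta_i\Big).$$
Here $\Delta$ runs over the faces meeting $J$, $g_\Delta=\pi-\Phi(e)$ if $\Delta$ has an edge $e$ disjoint from $J$, and $g_\Delta=\pi$ otherwise. An old face contributes at least $\frac\pi2-\frac{6\pi}{40}=\frac{7\pi}{20}$, and a new face at least $-\pi$. If $J$ contains an old vertex, it follows that $-\phi(J)\ge38\cdot\frac{7\pi}{20}-10\pi>0$.

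Otherwise $J\subset\{v_1,\dots,v_4\}$, and $\phi$ is additive over the maximal runs $\{v_{a+1},\dots,v_{b-1}\}$ in $J$. Such a run contributes $2(\Phi_{v_ak}+\Phi_{v_bk}-\pi)$, which is negative exactly when $\lambda_a+\lambda_b>0$. This holds whenever $b\ge a+2$, because only $\lambda_1$ is negative and $\frac{25}{52}<\frac{29}{56}<\frac{20}{29}<\frac45$.
\end{proof}

\begin{remark}
Zhou's existence theorem \cite[Theorem 1.2]{Z} assumes admissibility and one further condition. If an edge $e$ is given length $\pi-\Phi(e)$, then every triangulated disk with an interior vertex must have perimeter greater than $2\pi$.

For admissible weights this follows from (\ref{Th}), by induction on the number of faces. If no interior edge joins two boundary vertices, it is the inequality $\phi(J)<0$ for the set $J$ of interior vertices. Otherwise, cut along such an edge. If both pieces have interior vertices, add their inequalities and use that the cut has length at most $\pi$. If one piece has none, the rest of its boundary is at least as long as the cut, since admissibility gives the triangle inequality for these lengths.

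Thus Theorem \ref{ex2} shows that uniqueness fails under the hypotheses of Zhou's theorem.
\end{remark}

\begin{remark}
Two questions are not settled here for weights outside the range of Section \ref{s5}. We give no criterion for the limit in Theorem \ref{main} to be positive when $\max_{J\ne\emptyset}\phi(J)=0$. Nor do we know whether Theorem \ref{any} holds for such weights when (\ref{Th}) fails.
\end{remark}

\end{document}
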